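\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\G}{\mathsf G}
\newcommand{\J}{\mathsf J}
\newcommand{\en}{\mathcal E}
\newcommand{\Ob}{\mathcal O}
\newcommand{\Z}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak m}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\title[Bosonization with square-integrable mass]{Bosonization of the near-critical Ising model with square-integrable mass}
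\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the doubled correlation functions of the near-critical planar Ising model equal those of the sine-Gordon model at the free fermion point, for every mass in $L^2$ and in every bounded finitely connected domain without punctures. No regularity of the boundary is needed, and the ultraviolet cutoff is removed with the interaction extending up to the boundary. The identity was previously known for smooth compactly supported masses in smooth simply connected domains. The exponent $2$ is optimal: for no $p<2$ do the correlation functions extend continuously to $L^p$.

On the sine-Gordon side we use a scale-invariant estimate for the Mayer expansion and Hardy's inequality. On the Ising side we use regularized Fredholm Pfaffians.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

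\section{Introduction and main results}

\subsection{Background}
Two independent copies of the planar Ising model make up one Dirac fermion, and such a fermion can be traded for a boson. At the critical temperature the boson is a compactified Gaussian free field. The resulting identities were proved for all primary fields, in finitely connected domains, by Bayraktaroglu, Izyurov, Virtanen and Webb \cite{BIVW}.

Off criticality, Zuber and Itzykson \cite{ZI} predicted that the boson is the sine-Gordon field at its free fermion point $\beta=4\pi$. The relation of this field to massive Dirac fermions in the plane was established in \cite{BW} and extended to fractional charges in \cite{BMW}. The statement for the Ising model is due to Park, Virtanen and Webb \cite[Theorem 1.1]{PVW}, for a smooth simply connected domain $\Omega$ and a mass $\alpha\in C_c^\infty(\Omega)$. Their work is our starting point. It is also an input to the identification of the near-critical dimer height function in \cite{BMR}.

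Compact support excludes the constant mass, which \cite{PVW} reaches only through a second limit, taken after the ultraviolet cutoff is gone. The difficulty is that a charge is attracted to its mirror image with the non-integrable weight $1/\dist(x,\partial\Omega)$. The recent construction \cite{BRV}, which covers all subcritical $\beta$ with bounded couplings, also leaves out the Dirichlet field interacting up to its boundary.

We remove the assumptions of smoothness, compact support and simple connectivity. What remains is $\alpha\in L^2(\Omega)$. This class is conformally invariant, since a mass transforms as $\alpha\mapsto(\alpha\circ f)|f'|$, and we show that it is the largest possible on the Lebesgue scale.

\subsection{The Ising model and the double Ising model}
Throughout, $\Omega\subset\C$ is a bounded finitely connected domain, no boundary component of which is a point. We write $\langle\cdot\rangle_0$ for the scaling limits \cite{CHI} of the critical correlations of the spin $\sigma$, the disorder $\mu$, the fermions $\psi,\psi^*$ and the energy $\en$. A semicolon denotes a cumulant. We consider products
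\[
\Ob=\sigma_V\mu_U\psi_Z\psi_W^*\en_A
\]
at distinct points, where $\sigma_V=\prod_{v\in V}\sigma_v$ and so on, with $|U|+|Z|+|W|$ even. There are two choices of boundary condition:
\begin{itemize}
\item plus, if $\Omega$ is simply connected;
\item wired (the spin is constant on each boundary component) for any $\Omega$. Here we also take $|V|+|Z|+|W|$ even, as the Ising correlation vanishes otherwise.
\end{itemize}

For real $\alpha\in L^2(\Omega)$, the thermal perturbation with mass $m\alpha$ is
\begin{equation}\label{eq:series}
\langle\Ob\rangle_{m\alpha}=\frac{\big\langle\sigma_V\mu_U\psi_Z\psi_W^*\prod_{a\in A}\big(\en_a-\langle\en_a;Y\rangle_0\big)e^{Y}\big\rangle_0}{\langle e^Y\rangle_0},\qquad Y=-\frac m\pi\int_\Omega\alpha(x)\en_x\,dx .
\end{equation}
This is read as follows. Expand formally in $m$, and write the $r$th coefficient as a single integral of $\alpha(x_1)\cdots\alpha(x_r)$ against a symmetric kernel. The kernel is a polynomial in critical correlations at distinct points. Only then integrate. We call this procedure \emph{formal expansion}.

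Call $a\in\Omega$ \emph{regular} if $\alpha/|\cdot-a|\in L^{4/3}(\Omega)$. By Fubini's theorem almost every point is regular, and all points are regular if $\alpha$ is locally bounded. We will show that at regular insertion points the series \eqref{eq:series} converges for small $m$ and continues analytically along the real axis. Its value at $m=1$ defines $\langle\Ob\rangle_\alpha$.

For smooth simply connected $\Omega$ and $\alpha\in C^\infty(\overline\Omega)$, the correlations are defined in \cite{PVW} through boundary value problems for $\bar\partial f=-i\alpha\bar f$. Those functions are analytic in $m$ near $\R$ and have the Taylor series \eqref{eq:series}, by \cite[Theorem 1.4 and Section 7]{PVW}. So the two definitions agree there. As in \cite{PVW}, the doubled correlations are
\begin{multline}\label{eq:double}
\big\langle(\sigma\tilde\sigma)_V(\mu\tilde\mu)_U(\psi\tilde\psi)_Z(\psi^*\tilde\psi^*)_W(\en+\tilde\en)_A\big\rangle_\alpha\\
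=\sum_{A'\subset A}\langle\sigma_V\mu_U\psi_Z\psi_W^*\en_{A'}\rangle_\alpha\,\langle\sigma_V\mu_U\psi_Z\psi_W^*\en_{A\setminus A'}\rangle_\alpha .
\end{multline}

\subsection{The sine-Gordon model}
Let $\phi$ be the Dirichlet free field with covariance $\G=4\pi(-\Delta_\Omega)^{-1}=-2\log|x-y|+\cdots$. This is $\sqrt{4\pi}$ times the field of \cite{PVW}. Let $\Xi$ be the independent instanton component of \cite{BIVW}. It is a harmonic function that vanishes on the outer boundary component and equals a constant in $2\pi\mathbb Z$ on each of the others, chosen with probability proportional to $\exp(-\frac1{8\pi}\|\nabla\Xi\|_2^2)$. If $\Omega$ is simply connected, then $\Xi=0$.

We use the heat kernel regularization and the Wick ordering of \cite{PVW}:
\[
\Theta_\eps=e^{\eps^2\Delta_\Omega/2},\qquad\Phi_\eps=\Theta_\eps\phi+\Xi,\qquad\wick{e^{i\gamma\Phi_\eps}}=N_\eps^{\gamma^2}e^{i\gamma\Phi_\eps},\qquad N_\eps=\frac{e^{\gamma_{\rm E}/2}}{2\eps},
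\]
where $\gamma_{\rm E}$ is Euler's constant. For $\rho\in L^2(\Omega)$ put
\[
X_\eps=\int_\Omega\rho(x)\wick{\cos\Phi_\eps(x)}\,dx,\qquad\langle\,\cdot\,\rangle_{\mathrm{sG}(\rho|\eps)}=\frac{\E[\,\cdot\;e^{X_\eps}]}{\E\,e^{X_\eps}} .
\]
Let $\mathcal B_\eps$ be the product obtained from the left side of \eqref{eq:double} by the following dictionary.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|}\hline
Double Ising & Sine-Gordon\\\hline
$\alpha$ & $\rho=-2\alpha/\pi$\\
$\sigma\tilde\sigma$,\quad $\mu\tilde\mu$ & $\sqrt2\,\wick{\cos(\Phi_\eps/2)}$,\quad $\sqrt2\,\wick{\sin(\Phi_\eps/2)}$\\
$\psi\tilde\psi$,\quad $\psi^*\tilde\psi^*$ & $2i\,\partial\Phi_\eps$,\quad $-2i\,\bar\partial\Phi_\eps$\\
$\en+\tilde\en$ & $2\big(\wick{\cos\Phi_\eps}-\Cov(\wick{\cos\Phi_\eps},X_\eps)\big)$\\\hline
\end{tabular}
\end{center}
Here $\Cov$ and $\Var$ refer to $\E$, and they are bilinear for complex variables. In a simply connected domain these are exactly the observables and the counterterm of \cite{PVW}.

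\subsection{Main results}
We regard correlations as functions of their insertion points, and $L^1_\loc$ refers to the open set of tuples of distinct points of $\Omega$.

\begin{theorem}\label{th:main}
For every real $\alpha\in L^2(\Omega)$, the Ising correlations $\langle\Ob\rangle_\alpha$ exist at all tuples of distinct regular points, and
\[
\lim_{\eps\to0}\langle\mathcal B_\eps\rangle_{\mathrm{sG}(-\frac{2\alpha}\pi|\eps)}=\big\langle(\sigma\tilde\sigma)_V(\mu\tilde\mu)_U(\psi\tilde\psi)_Z(\psi^*\tilde\psi^*)_W(\en+\tilde\en)_A\big\rangle_\alpha\qquad\text{in }L^1_\loc .
\]
The limit, as an element of $L^1_\loc$, is a real-analytic function of $\alpha\in L^2(\Omega)$.
\end{theorem}

In particular, in a smooth simply connected domain our doubled correlations are the unique continuous extension to $L^2$ of those in \cite[Theorem 1.1]{PVW}. A constant mass needs neither a second limit nor a boundary counterterm.

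\begin{corollary}
Let $\Omega$ be smooth and simply connected, and let $m<0$. Then the correlation $\langle(\sqrt2\,\wick{\cos(\Phi_\eps/2)})_V\rangle_{\mathrm{sG}(-2m/\pi|\eps)}$ converges in $L^1_\loc$ to the square of the scaling limit \cite{P} of the lattice spin correlation with mass $m$.
\end{corollary}
\begin{proof}
Take $\alpha\equiv m$. By \cite[Corollary 1.2]{PVW}, $\langle\sigma_V\rangle_m$ is this scaling limit.
\end{proof}

The regularized model makes sense for all $\rho\in L^1$, so one may ask for more. However, below $L^2$ the limit of the correlations depends on how the mass is approximated.

\begin{theorem}\label{th:sharp}
Let $\Omega$ be the unit disc $\D$ with plus boundary conditions. There are a function $\alpha_*$ and two families $\alpha_r^\pm\in C^\infty(\overline\D)$, both converging to $\alpha_*$ in every $L^p(\D)$, $p<2$, as $r\to0$, such that the pair
\[
\big(\langle(\sigma\tilde\sigma)_a\rangle_\alpha,\ \langle(\mu\tilde\mu)_a(\psi\tilde\psi)_z\rangle_\alpha\big)
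\]
has no common $L^1_\loc$ limit along $\alpha=\alpha_r^+$ and $\alpha=\alpha_r^-$. Hence the correlations in Theorem \ref{th:main} do not extend continuously to $L^p$ for any $p<2$.
\end{theorem}

Like \cite{PVW}, we work in the continuum, and we do not prove convergence of the lattice model for non-constant masses. We also do not treat free boundary arcs or infinite volume.

Theorem \ref{th:main} follows from one result about each model, and the deduction follows the plan of \cite{PVW}. On the Ising side, let
\[
\mathcal D_\alpha(m)=\exp\sum_{r\ge3}\frac{(-m/\pi)^r}{r!}\int_{\Omega^r}\alpha(x_1)\cdots\alpha(x_r)\langle\en_{x_1};\dots;\en_{x_r}\rangle_0\,dx .
\]

\begin{theorem}\label{th:ising}
Let $\alpha\in L^2(\Omega)$ be real, and let the insertion points be distinct and regular.
\begin{enumerate}
\item The coefficients of $\mathcal D_\alpha(m)$ and of \eqref{eq:series} are absolutely convergent integrals, and both series converge for small $|m|$.
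\item The functions $\mathcal D_\alpha(m)$ and $\mathcal D_\alpha(m)\langle\Ob\rangle_{m\alpha}$ extend to entire functions of $m$.
\item If $E_k\uparrow\Omega$, the entire functions for $\alpha\1_{E_k}$ converge to those for $\alpha$.
\end{enumerate}
\end{theorem}

On the sine-Gordon side, for $\rho\in L^2(\Omega;\C)$ let
\begin{equation}\label{eq:F}
F_\eps(\rho)=\E\Big[\mathcal B_\eps\exp\big(X_\eps-\E X_\eps-\tfrac12\Var X_\eps\big)\Big],
\end{equation}
and let $\Z_\eps(\rho)$ be the same quantity without insertions.

\begin{theorem}\label{th:sg}
\begin{enumerate}
\item As $\eps\to0$, $\Z_\eps(\rho)\to\Z(\rho)$, and $F_\eps(\rho)\to F(\rho)$ in $L^1_\loc$. The limits are holomorphic on all of $L^2(\Omega;\C)$.
\item If $\rho$ is real, then $\Z(\rho)>0$.
\item If $\rho$ is bounded and compactly supported, the Taylor series of $m\mapsto F(m\rho)$ and $m\mapsto\Z(m\rho)$ are given by formal expansion of \eqref{eq:F}, with each correlation of the free field replaced by its pointwise limit as $\eps\to0$.
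\end{enumerate}
\end{theorem}

The two models are linked by the critical identity.

\begin{proposition}[{\cite[Theorem 1.1 and Remark 2.11]{BIVW}}]\label{pr:crit}
For $\alpha=\rho=0$, the pointwise limit of $\E\,\mathcal B_\eps$ at distinct points equals \eqref{eq:double}.
\end{proposition}

See \cite[Proposition 1.6]{PVW} for the plus boundary condition and for the constant in the energy row.

\begin{proof}[Proof of Theorem \ref{th:main}]
Write $\rho=-2\alpha/\pi$, and write $I(m)$ for \eqref{eq:double} with mass $m\alpha$. We claim that for each $m\in\C$,
\begin{equation}\label{eq:match}
\Z(m\rho)=\mathcal D_\alpha(m)^2,\qquad F(m\rho)=\mathcal D_\alpha(m)^2I(m)\quad\text{almost everywhere}.
\end{equation}

First let $\alpha$ be bounded and compactly supported. Since $e^{Y+\tilde Y}$ factorizes over the two copies, the series $\mathcal D_\alpha(m)^2I(m)$ is the formal expansion of \eqref{eq:F} with $X_\eps$ replaced by $Y+\tilde Y$ and the bosonic fields replaced by doubled Ising fields. By Proposition \ref{pr:crit} and Theorem \ref{th:sg}(3), the two sides of each identity in \eqref{eq:match} have the same Taylor coefficients, almost everywhere. Both sides are entire, and the Taylor series of an $L^1$-valued entire function converges almost everywhere. This gives \eqref{eq:match}.

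For general $\alpha$, truncate to $E_k=\{|\alpha|\le k,\ \dist(\cdot,\partial\Omega)\ge1/k\}$. Then let $k\to\infty$, using Theorem \ref{th:ising}(3) and Theorem \ref{th:sg}(1).

By \eqref{eq:match} and Theorem \ref{th:sg}(2), $\mathcal D_\alpha$ has no real zeros. So \eqref{eq:series} continues analytically along $\R$. Finally, $\langle\mathcal B_\eps\rangle_{\mathrm{sG}(\rho|\eps)}=F_\eps(\rho)/\Z_\eps(\rho)\to F(\rho)/\Z(\rho)=I(1)$, and $F/\Z$ is real-analytic.
\end{proof}

\subsection{Structure of the article}
In Section \ref{sec:gff} we split the free field into a part whose range is at most the distance to the boundary and a part of bounded variance. In Section \ref{sec:rp} we integrate out the first part with the flow of Brydges and Kennedy \cite{BK}, treating pairs of charges separately as in \cite{BB,BW,PVW}. For $\rho\in L^2$ the power counting used in those papers gains nothing from one scale to the next. Our replacement is Proposition \ref{pr:generic}, in which the linear damping term of the flow absorbs the quadratic term. (The damping is used in a different way, through electrostatic inequalities, in \cite{LRV,BRV}.)

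In Section \ref{sec:sg} we integrate out the second part by Hardy's inequality and Gaussian concentration, and prove Theorem \ref{th:sg}. Section \ref{sec:ising} proves Theorem \ref{th:ising} with regularized determinants, in the spirit of Seiler's treatment of the Yukawa model \cite{Se}. Section \ref{sec:sharp} proves Theorem \ref{th:sharp}.

\section{The Gaussian free field and its decomposition}\label{sec:gff}

Constants $C,c>0$ may change from line to line and never depend on $\eps$. Write $d(x)=\dist(x,\partial\Omega)$. Our domains satisfy Hardy's inequality \cite{An}, which we state together with its dual:
\begin{equation}\label{eq:hardy}
\|u/d\|_2\le C\|\nabla u\|_2\quad(u\in H_0^1(\Omega)),\qquad\langle f,\G f\rangle\le C\|d\cdot f\|_2^2 .
\end{equation}

The instanton lies in a finite-dimensional space of harmonic functions that are continuous on $\overline\Omega$. Hence $\|\nabla\Xi\|_2$ has a Gaussian tail, and $|\Xi|+d|\nabla\Xi|\le C\|\nabla\Xi\|_2$. Also $1-\cos\Xi\in H_0^1(\Omega)$.

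The kernel $\theta$ of $\Theta_\eps$ is that of killed Brownian motion at time $\eps^2$, so
\begin{equation}\label{eq:theta}
0\le\theta(x,y)\le\frac{e^{-|x-y|^2/2\eps^2}}{2\pi\eps^2},\qquad0\le1-\int_\Omega\theta(x,y)\,dy\le\frac{C\eps}{d(x)} .
\end{equation}
The covariance $\mathsf C_\eps=\Theta_\eps\G\Theta_\eps$ converges to $\G$ locally smoothly off the diagonal, and $\mathsf C_\eps(x,x)-2\log N_\eps\to\lim_{y\to x}(\G(x,y)+2\log|x-y|)$. These are local computations; see \cite[Section 2]{PVW}. So the correlations of the free field converge pointwise at distinct points, to the functions of \cite{BIVW}.

\subsection{Separating the scales}
Fix a radial $0\le q\in C_c^\infty(B(0,1))$ with $\|q\|_2=1$, and put $q_t(x)=t^{-1}q(x/\sqrt t)$. By Plancherel's theorem, $\int_0^\infty|\hat q_t(p)|^2dt=4\pi/|p|^2$. Let $T\in(0,1]$, to be chosen small later, and assume $\eps^2\le T$. Set
\[
\ell(x)=\frac{d(x)}4\wedge\sqrt T,\qquad D_t=\{z\in\Omega:\ell(z)>\sqrt t\},\qquad L(x,y)=\int_0^T\!\!\int_{D_t}q_t(x-z)q_t(y-z)\,dz\,dt .
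\]
The function $\ell$ is $\frac14$-Lipschitz, and $d\le C_T\ell$.

\begin{lemma}\label{le:zeta}
The kernel $\G-L$ is the covariance of a continuous centered Gaussian field $\zeta$ on $\Omega$, and
\[
\E\,\zeta(x)^2\le C_T,\qquad\E(\zeta(x)-\zeta(y))^2\le C_T|x-y|^2/\ell(x)^2 .
\]
\end{lemma}
\begin{proof}
Let $f\in C_c^\infty(\Omega)$, and extend $u=(-\Delta_\Omega)^{-1}f\in H_0^1(\Omega)$ by zero. On $D_t$ we have $q_t*f=-\Delta q_t*u$. Hence
\[
\langle f,Lf\rangle\le\int_0^\infty\|\Delta q_t*u\|_2^2\,dt=4\pi\|\nabla u\|_2^2=\langle f,\G f\rangle .
\]
It remains to show that for $x,y\in B(x_0,\ell_0/4)$, where $\ell_0=\ell(x_0)$, the derivatives of $\G-L$ of order $k\le2$ are bounded by $C_T\ell_0^{-k}$.

Let $B=B(x_0,d(x_0))$. The difference $\G-\G_B$ is nonnegative and harmonic in each variable. Its value at $(x_0,x_0)$ is at most $\langle f,\G f\rangle$, where $f$ is the uniform density on $B(x_0,d(x_0)/2)$. This is bounded by \eqref{eq:hardy}. By Harnack's inequality and the explicit form of $\G_B$, the function $\G(x,y)+2\log(|x-y|/\ell_0)$ satisfies the required bounds.

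In the integral defining $L(x,y)$, the restriction $z\in D_t$ is automatic for $t\le\ell_0^2/4$, and the integrand vanishes for $t\ge4\ell_0^2$. The times in between contribute a function with the required bounds. Finally, $\int_0^1q_t*q_t(x)\,dt+2\log|x|$ is smooth, because its radial derivative is $2(1-q*q(x))/|x|$ and $q*q(0)=1$. By scaling, $L(x,y)+2\log(|x-y|/\ell_0)$ satisfies the required bounds too.
\end{proof}

Let $\mathcal W$ be a space-time white noise independent of $(\zeta,\Xi)$, and put
\[
k_t(x,z)=\1_{D_t}(z)\,\Theta_\eps[q_t(\cdot-z)](x),\qquad\eta_t(x)=\int_0^t\!\!\int k_s(x,z)\,\mathcal W(ds,dz),\qquad\chi=\Theta_\eps\zeta+\Xi .
\]
Then we may realize $\Phi_\eps$ as $\eta_T+\chi$. Increments of $\chi$ will be measured by
\[
\varpi(x,y)=\Big(1\wedge\frac{|x-y|+\eps}{\ell(x)+\eps}\Big)^{1/2}.
\]

\begin{lemma}\label{le:incr}
\textup{(a)} For every $p>0$, $\E\exp\big(p|\chi(x)-\chi(y)|/\varpi(x,y)\big)\le C_{p,T}$.

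\textup{(b)} Let $K\subset\Omega$ be compact, and let $h_a(x)$ be $\partial_a\mathsf C_\eps(a,x)$ or its conjugate. There is a bounded $\mathsf u\in H_0^1(\Omega)$, independent of $\eps$, such that
\[
\|h_a(x)\|_{L^{4/3}(K,da)}\le\mathsf u(x),\qquad\|h_a(x)-h_a(y)\|_{L^{4/3}(K,da)}\le C_K\,\varpi(x,y).
\]
\end{lemma}
\begin{proof}
Let $f$ be a Banach space valued function on $\Omega$ with $\|f\|\le1$ and $\|f(x)-f(y)\|\le(|x-y|/\ell(x))^{1/2}$. By \eqref{eq:theta}, $\|\Theta_\eps f(x)-f(x)\|\le C(\eps/\ell(x))^{1/2}$. Hence $\|\Theta_\eps f(x)-\Theta_\eps f(y)\|\le C\varpi(x,y)$. The same holds with $\Theta_\eps^2=\Theta_{\sqrt2\eps}$ in place of $\Theta_\eps$.

For (a), apply this to a multiple of $\zeta$, with values in $L^2$ of the probability space, and use the bounds on $\Xi$.

For (b), note that $h_a=\Theta_\eps^2[\partial_a\G(a,\cdot)]$. The function $\partial_a\G(a,x)+1/(a-x)$ is harmonic in $x$ and bounded by $1/d(a)$. Also $\|(a-x)^{-1}-(a-y)^{-1}\|_{L^{4/3}(da)}=C|x-y|^{1/2}$. So the first paragraph applies and gives the second bound. Next fix a nonzero $0\le f_0\in C_c^\infty(\Omega)$. Then $\|\partial_a\G(a,x)\|_{L^{4/3}(K)}\le C\,\G f_0(x)$: this is clear for $x$ in a compact set, and for $x$ away from $K$ and the support of $f_0$ it follows from Harnack's inequality in $a$. Since $\Theta_\eps^2\G f_0\le\G f_0$, we can take $\mathsf u=C\,\G f_0$.
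\end{proof}

\subsection{Kernel estimates}
From here to the end of Section \ref{sec:rp}, constants are independent of $T$ unless stated otherwise. Write
\[
\hat t=t+\eps^2,\qquad P_\tau(x)=\tau^{-1}e^{-c|x|/\sqrt\tau},\qquad w_t(x)=N_\eps\exp\big(-\tfrac12\E\,\eta_t(x)^2\big).
\]
The constant $c$ may decrease at each occurrence, so that $P_\tau*P_\tau\le CP_\tau$ and $|x|P_\tau(x)\le C\sqrt\tau P_\tau(x)$.

\begin{lemma}\label{le:kernel}
Let $s\le t\le T$ and $x,y,z\in\Omega$.
\begin{enumerate}
\item[(a)] $0\le k_t(x,z)\le CP_{\hat t}(x-z)$. If $|x-z|\ge2\sqrt t$, this holds with the extra factor $\eps/(\eps+|x-z|)$.
\item[(b)] $|k_t(x,z)-k_t(y,z)|\le C\hat t^{-1/2}(|x-y|+\eps)\big(P_{\hat t}(x-z)+P_{\hat t}(y-z)\big)$.
\item[(c)] $w_t(x)\le C/\big((\sqrt t\wedge\ell(x))+\eps\big)$.
\item[(d)] $w_t(x)k_s(x,z)\le CP_{\hat s}(x-z)/\big((\sqrt t\wedge\ell(z))+\eps\big)$.
\end{enumerate}
In particular, $w_t(x)k_t(x,z)\le C\hat t^{-1/2}P_{\hat t}(x-z)$.
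\end{lemma}
\begin{proof}
(a) By \eqref{eq:theta}, $k_t\le C(t^{-1}\wedge\eps^{-2})$. If $r=|x-z|\ge2\sqrt t$, then
\[
k_t(x,z)\le C\eps^{-2}e^{-r^2/8\eps^2}\le C\eps(\eps+r)^{-3}e^{-r/\eps},
\]
and $\eps\le\hat t^{1/2}\le\eps+r$.

(b) For $t\le\eps^2$ this follows from (a). For $t\ge\eps^2$ and $z\in D_t$ it follows from
\begin{equation}\label{eq:kq}
|k_t(x,z)-q_t(x-z)|\le C\eps\,\hat t^{-1/2}P_{\hat t}(x-z).
\end{equation}
If $|x-z|\ge2\sqrt t$, then \eqref{eq:kq} is contained in (a). Otherwise $d(x)\ge2\sqrt t$, and by \eqref{eq:theta} the left side is at most $C\eps\|\nabla q_t\|_\infty+C\eps\|q_t\|_\infty/d(x)\le C\eps t^{-3/2}$.

(c) For $\eps^2\le s\le\ell(x)^2/4$, the function $q_s(x-\cdot)$ is supported in $D_s$. So \eqref{eq:kq} gives $\|k_s(x,\cdot)\|_2^2\ge s^{-1}-C\eps s^{-3/2}$. Integrate in $s$.

(d) We may assume $z\in D_s$. If $\ell(x)\ge\ell(z)/2$, combine (a) and (c). Otherwise $|x-z|\ge2\ell(z)\ge2\sqrt s$, and we combine the second part of (a) with $w_t\le C/\eps$.
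\end{proof}

\section{The renormalized potential}\label{sec:rp}

A \emph{cluster} is a finite nonempty tuple $\xi=((x_j,\gamma_j))_{j\le n}$ with $x_j\in\Omega$ and $\gamma_j\in\{\pm1,\pm\frac12\}$. We write $\xi(f)=\sum_j\gamma_jf(x_j)$ and $k_t\xi(z)=\sum_j\gamma_jk_t(x_j,z)$. Let $u_t(\xi)$ be the joint cumulant of the variables $N_\eps^{\gamma_j^2}e^{i\gamma_j\eta_t(x_j)}$.

For a single particle, $u_t=w_t^{\gamma^2}$. For $n\ge2$ we have $u_0=0$ and the Brydges--Kennedy equation \cite[Lemma 3.3]{BK}
\begin{equation}\label{eq:flow}
\partial_tu_t(\xi)=-\frac12\|k_t\xi\|_2^2\,u_t(\xi)-\frac12\sum_{I\sqcup J=\{1,\dots,n\}}\langle k_t\xi_I,k_t\xi_J\rangle\,u_t(\xi_I)u_t(\xi_J).
\end{equation}
The sum is over ordered pairs of nonempty sets. The equation is the cumulant form of the fact that the joint moment of the same variables has logarithmic derivative $-\frac12\|k_t\xi\|_2^2$.

A \emph{unit pair} is a cluster of two particles with charges in $\{\pm1\}$. It is \emph{neutral} if the charges are opposite and \emph{charged} otherwise. Single particles and unit pairs are called \emph{elementary}, and all other clusters \emph{generic}.

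Fix $0\le\varrho\in L^2(\Omega)$, extended by zero, and define a measure $\mm$ on clusters by
\[
\int f\,d\mm=\sum_{n\ge1}\frac1{n!}\sum_{\gamma_1,\dots,\gamma_n}\int_{\Omega^n}f(\xi)\prod_j\varrho(x_j)\,dx_j .
\]

\subsection{The size of the coupling at a given scale}
Put $\bar P_\tau(x)=\tau^{-1}(1+|x|/\sqrt\tau)^{-3}$ and
\[
b_\tau=\sqrt\tau\,\big(\bar P_\tau*\varrho^{4/3}\big)^{3/4},\qquad\omega_T^2=\sup_x\int\varrho(y)^2\Big(1\wedge\frac{\sqrt T}{|x-y|}\Big)^{1/2}dy .
\]
As a function of $\varrho$, $\omega_T$ is a seminorm bounded by $\|\varrho\|_2$. For fixed $\varrho$ it tends to $0$ as $T\to0$. We write $\mathsf M$ for the Hardy--Littlewood maximal operator.

\begin{lemma}\label{le:b}
For all $x$,
\[
\sup_{\tau\le2T}b_\tau(x)^2+\int_0^{2T}b_\tau(x)^2\frac{d\tau}\tau\le C\omega_T^2,\qquad\int_0^{2T}\!\!\int b_\tau(z)^3\,dz\,\frac{d\tau}{\tau^2}\le C\omega_T\|\varrho\|_2^2 .
\]
\end{lemma}
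\begin{proof}
Let $\vartheta(s)=s^{1/2}\wedge s^{-1/2}$. Since $\int\bar P_\tau(y)^3\vartheta(|y|/\sqrt\tau)^{-2}dy=C\tau^{-2}$, H\"older's inequality gives
\[
b_\tau(x)^2\le C\int\varrho(y)^2\,\vartheta(|x-y|/\sqrt\tau)\,dy .
\]
The first bound follows. For the second we use Hedberg's argument \cite{He}. The function $f=(\mathsf M\varrho^{4/3})^{3/4}$ satisfies $\|f\|_2\le C\|\varrho\|_2$, and $b_\tau\le C(\sqrt\tau f\wedge\omega_T)$ for $\tau\le 2T$. Finally, $\int_0^\infty(\sqrt\tau f\wedge\omega_T)^3\tau^{-2}d\tau=3\omega_Tf^2$.
\end{proof}

\subsection{Elementary clusters}
For a unit pair at $x,y$, put $\varpi(\xi)=\varpi(x,y)$ if it is neutral and $\varpi(\xi)=1$ if it is charged.

\begin{lemma}\label{le:pairs}
For unit pairs,
\begin{gather}
|u_t(\xi)|\,|k_t\xi(z)|\le C\hat t^{-3/2}\,|x-y|^{-1}\,e^{-c(|x-z|+|y-z|)/\hat t^{1/2}},\label{eq:pair1}\\
\int_{\textup{unit pairs}}|u_T(\xi)|\,\varpi(\xi)\,d\mm\le C\|\varrho\|_2^2 .\label{eq:pair2}
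\end{gather}
For $x,y$ in a compact set $K$, we have $|u_T(\xi)|\le C_{K,T}|x-y|^{-2}$ and $|u_T(\xi)|\varpi(\xi)\le C_{K,T}|x-y|^{-3/2}$.
\end{lemma}
\begin{proof}
For a neutral pair, drop the damping in \eqref{eq:flow} and use Lemma \ref{le:kernel}:
\begin{equation}\label{eq:neutral}
|u_t(\xi)|\le C\int_0^t\!\!\int_{D_s}\hat s^{-1}P_{\hat s}(x-z')P_{\hat s}(y-z')\,dz'\,ds\le C\int_0^t\hat s^{-1}P_{\hat s}(x-y)\,ds .
\end{equation}
For a charged pair, $u_t=w_t(x)w_t(y)(e^{-\E\eta_t(x)\eta_t(y)}-1)$. Using $w_t\le w_s$ for $s\le t$, we get
\begin{equation}\label{eq:charged}
|u_t(\xi)|\le w_t(x)w_t(y)\int_0^t\langle k_s(x,\cdot),k_s(y,\cdot)\rangle\,ds\le Cw_t(x)\int_0^t\hat s^{-1/2}P_{\hat s}(x-y)\,ds,
\end{equation}
and the same with $x$ and $y$ exchanged. Apply Lemma \ref{le:kernel}(b) in the neutral case and (d) in the charged case. In both cases the left side of \eqref{eq:pair1} is at most
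\[
C\hat t^{-1/2}\big(P_{\hat t}(x-z)+P_{\hat t}(y-z)\big)\int_0^t\hat s^{-1/2}P_{\hat s}(x-y)\,ds .
\]
The last integral is at most $C|x-y|^{-1}e^{-c|x-y|/\hat t^{1/2}}$, which proves \eqref{eq:pair1}. The bounds on compact sets also follow, since \eqref{eq:neutral} is at most $C(|x-y|+\eps)^{-2}$.

We turn to \eqref{eq:pair2}. Since $\ell(z')\le\ell(x)+|x-z'|$, we have
\[
\varpi(x,y)^2\le\frac{|x-y|+|x-z'|+\eps}{\ell(z')+\eps}.
\]
The numerator is absorbed by the kernels in \eqref{eq:neutral}, at the cost of a factor $\hat s^{1/2}$. Using $P_\tau*\varrho\le C\mathsf M\varrho$, the neutral pairs contribute at most
\[
C\int_\Omega(\mathsf M\varrho)^2(z')\int_0^{\ell(z')^2}\frac{\hat s^{-3/4}\,ds}{(\ell(z')+\eps)^{1/2}}\,dz'\le C\|\varrho\|_2^2 .
\]
By the first bound in \eqref{eq:charged} and Lemma \ref{le:kernel}(d), the charged pairs contribute at most $C\int(\mathsf M\varrho)^2\ell^2(\ell+\eps)^{-2}\le C\|\varrho\|_2^2$.
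\end{proof}

\subsection{Generic clusters}
The next proposition is the main estimate of the article.

\begin{proposition}\label{pr:generic}
There is an absolute $c_0>0$ with the following property. Suppose that
\begin{equation}\label{eq:small}
\omega_T+(\omega_T+T^{3/8})\|\varrho\|_2^2\le c_0 .
\end{equation}
Then, whenever $t\vee\eps^2\le T'\le T$,
\[
\int_{\textup{generic}}|u_t|\,d\mm\le C\big(\omega_{T'}+T'^{3/8}\big)\|\varrho\|_2^2\le\frac12 .
\]
\end{proposition}
\begin{proof}
We will use weights $\lambda_t(\xi)=\prod_j\lambda_t(x_j)$ with $1\le\lambda_t(x)\le2$, chosen below. For a class $\mathcal S$ of clusters, put
\[
g_{\mathcal S}(z)=\int_{\mathcal S}|u_t(\xi)|\,|k_t\xi(z)|\,\lambda_t(\xi)\,d\mm .
\]
Let $g_1$, $g_{1/2}$ and $g_2$ correspond to single particles of charge $\pm1$, single particles of charge $\pm\frac12$, and unit pairs. Use Lemma \ref{le:kernel} for the first two, noting that $w^{1/4}k=(wk)^{1/4}k^{3/4}$. For the third, use \eqref{eq:pair1} and the Hardy--Littlewood--Sobolev inequality $\iint f(x)f(y)|x-y|^{-1}\le C\|f\|_{4/3}^2$. This gives
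\begin{equation}\label{eq:g}
g_1\le C\hat t^{-1/2}P_{\hat t}*\varrho,\qquad g_{1/2}\le C\hat t^{-1/8}P_{\hat t}*\varrho,\qquad g_2\le Cb_{\hat t}^2/\hat t .
\end{equation}
By Jensen's inequality, $P_\tau*\varrho\le Cb_\tau/\sqrt\tau$. Also $b_{\hat t}\le C\omega_T\le1$ if $c_0$ is small. So $g=g_1+g_{1/2}+g_2$ satisfies $g\le Cb_{\hat t}/\hat t$.

\emph{Step 1: absorbing an elementary cluster.} Let $\xi$ be any cluster. On the union of the balls $B(x_j,2\sqrt t)$, use $g|k_t\xi|\le\frac14|k_t\xi|^2+g^2$, together with $b_{\hat t}\le Cb_{\hat t}(x_j)$ on the $j$th ball. Outside this union, use $g\le C\omega_T/\hat t$ and the second part of Lemma \ref{le:kernel}(a). We obtain
\begin{equation}\label{eq:absorb}
\langle g,|k_t\xi|\rangle\le\frac14\|k_t\xi\|_2^2+\sum_j\nu_t(x_j),\qquad\nu_t(x):=C\Big(\frac{b_{\hat t}(x)^2}{\hat t}+\frac{\omega_T\,\eps}{\hat t^{3/2}}\Big).
\end{equation}
The constant here does not depend on the choice of weights. By Lemma \ref{le:b}, $\int_0^T\nu_t(x)\,dt\le C\omega_T\le\log2$ if $c_0$ is small. We may therefore take $\lambda_t(x)=\exp\int_t^T\nu_s(x)\,ds$.

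\emph{Step 2: the differential inequality.} Let $\mathcal S$ be the class of generic clusters with at most $N$ particles, and put
\[
M_t=\int_{\mathcal S}|u_t|\lambda_t\,d\mm,\qquad Q_t=\int_{\mathcal S}|u_t|\lambda_t\|k_t\xi\|_2^2\,d\mm .
\]
For fixed $\eps$ and $N$, the function $M_t$ is Lipschitz in $t$, and $M_0=0$. Under $\mm$, the sum over $I\sqcup J$ in \eqref{eq:flow} becomes an integral over two clusters, and the weights factorize. Two single particles of charge $\pm1$ never merge into a generic cluster. Hence, for almost every $t$,
\[
M_t'\le-\frac12Q_t-\int_{\mathcal S}|u_t|\lambda_t\sum_j\nu_t(x_j)\,d\mm+\frac12\|g_{\mathcal S}\|_2^2+\langle g,g_{\mathcal S}\rangle+R_t,\qquad R_t=\frac12\big(\|g\|_2^2-\|g_1\|_2^2\big).
\]
By the Minkowski and Cauchy--Schwarz inequalities, $\|g_{\mathcal S}\|_2^2\le M_tQ_t$. By \eqref{eq:absorb}, $\langle g,g_{\mathcal S}\rangle$ is at most $\frac14Q_t$ plus the integral involving $\nu_t$. Therefore
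\[
M_t'\le-\Big(\frac14-\frac{M_t}2\Big)Q_t+R_t .
\]

\emph{Step 3: the source.} By \eqref{eq:g},
\[
R_t\le C\hat t^{-2}\int b_{\hat t}^3\,dz+C\hat t^{-5/8}\|\varrho\|_2^2 .
\]
Lemma \ref{le:b}, applied with $T'$, gives $\int_0^tR_s\,ds\le C(\omega_{T'}+T'^{3/8})\|\varrho\|_2^2$. This is less than $\frac12$ if $c_0$ is small. As long as $M_t\le\frac12$ we have $M_t'\le R_t$. So $M_t$ never reaches $\frac12$, and $M_t\le\int_0^tR_s\,ds$. Now let $N\to\infty$ and use $\lambda_t\ge1$.
\end{proof}

\begin{corollary}\label{co:ui}
Let $K\subset\Omega$ be compact, and suppose \eqref{eq:small} holds for $\varrho=\1_K$. For each $n$, the functions $u_t$, with $t\vee\eps^2\le T$, are uniformly integrable on the generic clusters of $n$ particles in $K$.
\end{corollary}
\begin{proof}
We use induction on $n$. Fix $T'\le T$. The functions with $\eps^2\ge T'$ are uniformly bounded. For the others, \eqref{eq:flow} gives
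\[
|u_t(\xi)|\le|u_{t\wedge T'}(\xi)|+\int_{T'}^T\sum_{I\sqcup J}\big\|u_s(\xi_I)k_s\xi_I\big\|_2\,\big\|u_s(\xi_J)k_s\xi_J\big\|_2\,ds .
\]
By Proposition \ref{pr:generic}, the $L^1$ norm of the first term tends to $0$ with $T'$, uniformly in $\eps$ and $t$. In the second term, each norm is at most $C_{T'}$ for a single particle, $C_{T'}/|x-y|$ for a unit pair, and $C_{T',n}|u_s|$ for a smaller generic cluster. The two factors depend on disjoint sets of variables. So the second term is uniformly integrable for fixed $T'$.
\end{proof}

\section{The sine-Gordon correlation functions -- proof of Theorem \ref{th:sg}}\label{sec:sg}

It suffices to let the insertion points $a_j$ range over disjoint compact sets $K_j\subset\Omega$. Write $\mathbf K=\prod_jK_j$ and $\varrho=2(|\rho|+\1_{\cup_jK_j})$.

\begin{proposition}\label{pr:bound}
Suppose that \eqref{eq:small} holds and that $\eps^2\le T$. Then $\|F_\eps(\rho)\|_{L^1(\mathbf K)}\le C$ and $|\Z_\eps(\rho)|\le C$. If $\rho$ is real, then $\Z_\eps(\rho)\ge1/C$. Here $C$ depends only on $\Omega$, $T$, $\mathbf K$ and an upper bound for $\|\rho\|_2$.
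\end{proposition}
\begin{proof}
By linearity, we may replace the trigonometric insertions by exponentials $\wick{e^{i\gamma_j\Phi_\eps(a_j)}}$, $j\in J$, and subtract the covariance with $X_\eps$ when $|\gamma_j|=1$. For $B\subset J$, let $\xi_B=((a_j,\gamma_j))_{j\in B}$ and
\[
v^B=\sum_r\frac1{r!}\sum_{\gamma\in\{\pm1\}^r}\int_{\Omega^r}u_T(\xi_B\cup\xi)\,e^{i(\xi_B\cup\xi)(\chi)}\prod_{l=1}^r\frac{\rho(x_l)}2\,dx_l ,
\]
where $r\ge1$ if $B=\emptyset$ and $r\ge0$ otherwise. Put $v=v^\emptyset$.

Because of the factor $2$ in $\varrho$, Proposition \ref{pr:generic} has the following consequence. The generic terms of $v^B$ are absolutely summable and integrable over $(x_l)$ and $(a_j)_{j\in B}$, with a deterministic bound, even after a cluster of $n$ particles is multiplied by $2^n$.

The moment--cumulant formula gives
\begin{equation}\label{eq:cond}
\E\Big[e^{X_\eps}\prod_{j\in J}\wick{e^{i\gamma_j\Phi_\eps(a_j)}}\,\Big|\,\zeta,\Xi\Big]=e^v\sum_\pi\prod_{B\in\pi}v^B,
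\end{equation}
where $\pi$ runs over the partitions of $J$. Indeed, with $m\rho$ in place of $\rho$ the two sides have the same Taylor series. The left side is entire, and for almost all insertion points the series on the right converge for $|m|<2$.

\emph{Step 1: the exponent.} Write $v=v_1+v_2+v_{\rm gen}$, where $v_1$ and $v_2$ are the terms with $r=1$ and $r=2$. Let a bar denote centering with respect to $\E$. By the law of total variance, $\E X_\eps=\E v_1$ and $\frac12\Var X_\eps=\E v_2+\frac12\E\bar v_1^2$. So the counterterms in \eqref{eq:F} turn $v$ into
\begin{equation}\label{eq:tildev}
\tilde v=\bar v_1+\bar v_2+v_{\rm gen}-\tfrac12\E\bar v_1^2 .
\end{equation}
We claim that $\E e^{p|\tilde v|}\le C_p$ for all $p$. We know that $|v_{\rm gen}|\le\frac12$.

For $v_2$, Lemma \ref{le:incr}(a) shows that the variables $|e^{i\xi(\chi)}-\E e^{i\xi(\chi)}|/\varpi(\xi)$ have uniformly bounded exponential moments of every order. By \eqref{eq:pair2} and Jensen's inequality, so does $|\bar v_2|$.

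For $v_1=\int\rho\,w_T\cos\chi$, note that $w_T\le C/d$ by Lemma \ref{le:kernel}(c). Fix $\Xi$, and view the real or imaginary part of $v_1$ as a function of the Gaussian field $\Theta_\eps\zeta$. Its gradient $f$ satisfies $|f|\le C|\rho|/d$. The covariance of $\Theta_\eps\zeta$ is at most $\Theta_\eps\G\Theta_\eps\le\G$, and $\langle f,\G f\rangle\le C\|\rho\|_2^2$ by \eqref{eq:hardy}. By Gaussian concentration, $v_1-\E[v_1|\Xi]$ is uniformly sub-Gaussian. Moreover,
\[
\E[v_1|\Xi]=\int\rho\,w_T\,e^{-\frac12\E(\Theta_\eps\zeta)^2}\cos\Xi
\]
differs from its value at $\Xi=0$ by at most $C\int|\rho|(1-\cos\Xi)/d$. By \eqref{eq:hardy} again, this is at most $C\|\rho\|_2\|\nabla\Xi\|_2$. So $\bar v_1$ is uniformly sub-Gaussian, and the claim follows.

This bounds $\Z_\eps=\E e^{\tilde v}$. For real $\rho$ the variable $\tilde v$ is real, and Jensen's inequality gives the lower bound.

\emph{Step 2: exponential insertions.} Suppose $|\gamma_j|=1$, and let $v_0^j$ and $v_1^j$ be the terms of $v^{\{j\}}$ with $r=0$ and $r=1$. The covariance counterterm equals $\E v_1^j+\E[v_0^j\bar v_1]$. Subtracting it in \eqref{eq:cond} changes only $v^{\{j\}}$: it centers $v_1^j$ and adds a bounded deterministic term. Call the resulting functions $\tilde v^B$, for $B\ne\emptyset$.

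The norms $\|\tilde v^B\|_{L^1(\prod_{j\in B}K_j)}$ have bounded moments of all orders. This was shown above for the generic terms. For $\bar v_1^j$ it follows from \eqref{eq:pair2} and Lemma \ref{le:incr}(a). The remaining terms are single particles in a compact set and unit pairs of separated insertion points, and these are bounded. Different blocks of $\pi$ involve different variables, so H\"older's inequality completes the proof if there are no derivative insertions.

\emph{Step 3: derivative insertions.} Before conditioning, integrate by parts with respect to $\phi$. Each factor $\partial\Phi_\eps(a_l)$ or $\bar\partial\Phi_\eps(a_l)$ is then treated in one of three ways.
\begin{itemize}
\item It is replaced by the corresponding derivative of $\Xi$, which is at most $C\|\nabla\Xi\|_2$.
\item It is contracted with another such factor, which gives a bounded function on $\mathbf K$.
\item It differentiates the rest of the integrand with respect to $\Phi_\eps$, in the direction $h_{a_l}$ of Lemma \ref{le:incr}(b).
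\end{itemize}
Shifting $\Phi_\eps$ is the same as shifting $\chi$. So in the third case the derivative acts on $e^{\tilde v}\sum_\pi\prod_B\tilde v^B$. It annihilates the deterministic counterterms and multiplies the term of one cluster $\xi$ by $i\xi(h_{a_l})$.

By Lemma \ref{le:incr}(b), the $L^{4/3}(K_l)$ norm of this factor is at most $Cn$ for a cluster of $n$ particles, at most $C\varpi(\xi)$ for a unit pair, and at most $\mathsf u(x)$ for a single particle at $x$. Generic clusters are therefore controlled as before, and unit pairs by \eqref{eq:pair2}. The term $v_1$ is controlled by
\[
\int|\rho|\,w_T\,\mathsf u\le C\|\rho\|_2\|\mathsf u/d\|_2\le C .
\]
Further derivatives involve further variables $a_l$ and are estimated in the same way. H\"older's inequality now gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sg}]
For fixed $\eps$, the map $F_\eps:L^2(\Omega;\C)\to L^1(\mathbf K)$ is holomorphic, because $X_\eps$ is a bounded random variable. Given $\rho_0$ and $R$, the properties of $\omega_T$ let us choose $T$ and a neighborhood of $\rho_0$ such that \eqref{eq:small} holds for $m\rho$ whenever $|m|\le R$ and $\rho$ lies in that neighborhood. By Proposition \ref{pr:bound} and Cauchy's estimates, the maps $F_\eps$ with small $\eps$ are uniformly bounded and equicontinuous near every point. They are also uniformly bounded on each disc $\{m\rho_0:|m|\le R\}$.

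It therefore suffices to prove that, for bounded $\rho$ with compact support, each Taylor coefficient of $m\mapsto F_\eps(m\rho)$ converges in $L^1(\mathbf K)$ to the expression in (3). Indeed, $F_\eps(\rho)$ then converges for such $\rho$, hence for all $\rho$ by density, and the limit is holomorphic. The case of no insertions gives $\Z$, and (2) follows from the lower bound in Proposition \ref{pr:bound}.

The $r$th coefficient is the integral of $\rho(x_1)\cdots\rho(x_r)$ against a continuous kernel $\mathcal M_\eps(a,x)$ that is symmetric in $x$. Expanding \eqref{eq:F} directly shows that $\mathcal M_\eps$ is a fixed polynomial in correlations of the free field. So it converges at distinct points to the kernel in (3). By Vitali's theorem, it remains to show that $\mathcal M_\eps$ is uniformly integrable on $\mathbf K\times K^r$ for each compact $K\subset\Omega$.

A symmetric kernel is determined by its integrals against all $\rho^{\otimes r}$. So $\mathcal M_\eps$ can also be computed by expanding the formulas in Steps 1--3 above and symmetrizing. This expresses it as a finite sum of expectations of products over disjoint clusters. After H\"older's inequality, apart from the factors $\xi(h_{a_l})$, each cluster contributes one of the following:
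\begin{itemize}
\item a bounded function, for a single particle;
\item at most $C|x-y|^{-3/2}$, for a unit pair, by Lemma \ref{le:pairs};
\item a uniformly integrable function, for a generic cluster, by Corollary \ref{co:ui}.
\end{itemize}
For a differentiated unit pair, we have used here a factor $\varpi(\xi)$ taken from $\xi(h_{a_l})$. What is left of each factor $\xi(h_{a_l})$ is bounded in $L^{4/3}(K_l)$, uniformly in $\xi$. Products of this form are uniformly integrable.
\end{proof}

\section{Analyticity of Ising correlations -- proof of Theorem \ref{th:ising}}\label{sec:ising}

The critical correlations are conformally covariant \cite[Theorem 5.20]{CHI}. The change of mass $\alpha\mapsto(\alpha\circ f)|f'|$ preserves the $L^2$ norm and the regular points. So we may assume that $\Omega$ is bounded by finitely many circles. In this section, constants may depend on the insertion points.

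Let $S=V\cup U$ and $\langle\cdot\rangle^S=\langle\sigma_S\,\cdot\,\rangle_0/\langle\sigma_S\rangle_0$. Write $\psi=\psi^1+i\psi^2$ and $\psi^*=\psi^1-i\psi^2$. We use the following facts from \cite{CHI}; see also \cite[Sections 6 and 7]{PVW}.
\begin{itemize}
\item We have $\langle\sigma_S\rangle_0>0$. Count an energy $\en_x=\frac i2\psi_x\psi_x^*$ as the two fermions $\psi_x^1\psi_x^2$, and a disorder $\mu_u$ as $\sigma_u$ times a fermion at $u$. Then $\langle\cdot\rangle^S$ obeys the Pfaffian Wick rule.
\item The function $z\mapsto\langle\psi_z\psi_y^j\rangle^S$ is locally holomorphic away from $S$, except for a simple pole at $y$ whose residue does not depend on $S$. It extends continuously to $\partial\Omega$, where it takes values in $\mathsf t^{-1/2}\R$, with $\mathsf t$ the unit tangent.
\end{itemize}
Fix branch cuts, and let $\Gamma_S(x,y)$ be the real $2\times2$ matrix with entries $\langle\psi_x^i\psi_y^j\rangle^S$. Put $h(x)=1+\sum_{s\in S}|x-s|^{-1/2}$.

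\begin{lemma}\label{le:gamma}
For $x,y\in\Omega$ and $u\in U$,
\begin{gather}
|\Gamma_S(x,y)|\le C\big(|x-y|^{-1}+h(x)h(y)\big),\qquad|\langle\sigma_{S\setminus u}\mu_u\psi_x\rangle_0|\le Ch(x),\label{eq:gam1}\\
|\langle\en_x\rangle^S-\langle\en_x\rangle_0|\le Ch(x)^2,\qquad|\langle\en_x;\en_y\rangle^S-\langle\en_x;\en_y\rangle_0|\le C\Big(\frac{h(x)h(y)}{|x-y|}+h(x)^2h(y)^2\Big).\label{eq:gam2}
\end{gather}
\end{lemma}
\begin{proof}
By Proposition \ref{pr:crit}, the squares of $\langle\psi_x\psi_y\rangle^S$, $\langle\psi_x\psi_y^*\rangle^S$ and $\langle\sigma_{S\setminus u}\mu_u\psi_x\rangle_0$ are bosonic correlations with two or one derivative insertions. Evaluate them by Gaussian integration by parts. In a circular domain $|\nabla_x\nabla_y\G|\le C|x-y|^{-2}$, $|\nabla_x\G(x,s)|\le C|x-s|^{-1}$ and $|\nabla\Xi|\le C\|\nabla\Xi\|_2$. This gives \eqref{eq:gam1}.

Next, $h^{-2}$ is comparable to $1\wedge\dist(\cdot,S)$. Let $r=ch(y)^{-2}$ with $c$ small, and choose branches that are continuous on $\Omega\cap B(y,4r)$. There the difference $\langle\psi_z\psi_y^j\rangle^S-\langle\psi_z\psi_y^j\rangle_0$ is holomorphic in $z$, and it extends across $\partial\Omega$ by Schwarz reflection. By \eqref{eq:gam1} it is $O(h(y)^2)$ for $r\le|z-y|\le4r$. The maximum principle then gives
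\[
|\Gamma_S(x,y)-\Gamma_\emptyset(x,y)|\le Ch(y)^2\qquad(|x-y|\le r).
\]
Letting $x\to y$ gives the first bound in \eqref{eq:gam2}. Since $\langle\en_x;\en_y\rangle^S=-\det\Gamma_S(x,y)$, the second bound follows for $|x-y|\le r$. For $|x-y|\ge r$ we have $|x-y|^{-1}\le Ch(x)h(y)$, and \eqref{eq:gam1} suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ising}]
Let $h_*(x)=1+\sum_a|x-a|^{-1}$, where the sum is over all insertion points. Regularity means that $\alpha h_*\in L^{4/3}$. Note that $h^2\le Ch_*$.

\emph{Step 1: the operator.} Let $\Gamma$ be the operator with kernel $\Gamma_S$ on $\mathcal H=L^2(|\alpha|dx;\C^2)$, and let
\[
\J=\frac{\operatorname{sgn}\alpha}\pi\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Both are real and antisymmetric. Cwikel's theorem \cite{Cw} says that, for $f\in L^4(\R^2)$, the operator $f(-\Delta)^{-1/4}$ has singular values $O(n^{-1/4})$. Take $f=|\alpha|^{1/2}$. It follows that the positive operator with kernel $|x-y|^{-1}+h(x)h(y)$ on $L^2(|\alpha|dx)$ lies in the Schatten class $\mathfrak S_3$.

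The $\mathfrak S_4$ norm is monotone under pointwise domination of kernels, so \eqref{eq:gam1} gives $\Gamma\in\mathfrak S_4$. The cyclic integral $t_r$ of $r$ copies of the kernel of $\Gamma\J$ converges absolutely for $r\ge3$, and $t_r=\operatorname{tr}(\Gamma\J)^r$ for $r\ge4$. For $r=3$, this is seen by approximating $|x|^{-1}$ from below by the kernels $(|x|^2+\delta)^{-1/2}$, whose Fourier transforms are positive and smaller. Put
\[
\mathcal D^S(m)=\exp\Big(\frac12\sum_{r\ge3}\frac{(-1)^{r-1}}rm^rt_r\Big),\qquad\text{so that}\qquad\mathcal D^S(m)^2=e^{m^3t_3/3}\det\nolimits_4(1+m\Gamma\J).
\]
Here $\det_4$ is the regularized determinant. It is entire in $m$, is continuous on $\mathfrak S_4$, and vanishes exactly when the operator is not invertible \cite[Chapter 9]{Si}. By Wick's rule, $\mathcal D^\emptyset=\mathcal D_\alpha$.

\emph{Step 2: the expansion.} Let $\kappa_1,\dots,\kappa_{2k}$ be the fermions in $\Ob$, counted as above, and let $\Gamma_j(x)$ be the vector $(\langle\psi_x^1\kappa_j\rangle^S,\langle\psi_x^2\kappa_j\rangle^S)$. Every Wick contraction in \eqref{eq:series} consists of closed cycles and of chains joining two of the $\kappa_j$. The cycles exponentiate. So, at the level of symmetrized kernels,
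\begin{equation}\label{eq:pf}
\langle\Ob\rangle_{m\alpha}=\langle\sigma_S\rangle_0\,e^{\mathcal Q(m)}\,\frac{\mathcal D^S(m)}{\mathcal D_\alpha(m)}\,\Pf\big(\mathcal G_{ij}(m)\big),
\end{equation}
where, for $i<j$,
\[
\mathcal G_{ij}(m)=\langle\kappa_i\kappa_j\rangle^S-\sum_{r\ge1}(-m)^r\,\Gamma_i^{\mathsf T}\J(\Gamma\J)^{r-1}\Gamma_j .
\]
The transpose refers to the bilinear pairing of $\mathcal H$. When $\kappa_i\kappa_j$ is an energy $\en_a$, the counterterm $\langle\en_a;Y\rangle_0$ is subtracted from $\mathcal G_{ij}$. The quadratic polynomial $\mathcal Q$ collects the cycles of lengths one and two. Up to constants, its coefficients are the integrals of the two differences in \eqref{eq:gam2} against $\alpha$ and $\alpha\otimes\alpha$. They converge absolutely, by Lemma \ref{le:gamma} and the Hardy--Littlewood--Sobolev inequality.

We now check the chains. By \eqref{eq:gam1}, $h|\Gamma_j|\le Ch_*$. Also $|\Gamma_i||\Gamma_j|\le Ch_*$, unless $\kappa_i\kappa_j$ is an energy. In that case \eqref{eq:gam2} bounds the subtracted kernel by $Ch_*$. So the term with $r=1$ converges absolutely. The term with $r=2$ is at most $C\|\alpha h_*\|_{4/3}^2$ in absolute value. The vector $f_j=\Gamma\J\Gamma_j$ satisfies
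\[
|f_j|\le C\big(|\cdot|^{-1}*(|\alpha|h_*)+h\big).
\]
The convolution lies in $L^4$, so $f_j\in\mathcal H$. Summing the terms with $r\ge3$ gives
\[
\mathcal G_{ij}(m)=p_{ij}(m)+m^3f_i^{\mathsf T}(\J^{-1}+m\Gamma)^{-1}f_j
\]
for small $|m|$, with an antisymmetric matrix $p$ of polynomials. This proves (1).

\emph{Step 3: continuation.} We must show that $\mathcal D^S$ and $\mathcal D^S\Pf\mathcal G$ are entire. Take increasing finite partitions of $\{\alpha\ne0\}$ that refine the sign of $\alpha$ and generate the Borel sets. The associated projections $\Pi_n$ commute with $\J$ and converge strongly to the identity. Keep $t_3$ and $p$ fixed, and replace $\Gamma$ by $\Pi_n\Gamma\Pi_n$ and $f_j$ by $\Pi_nf_j$.

In finite dimensions, $\mathcal D^S(m)$ is $\Pf(\J^{-1}+m\Gamma)$ times the exponential of a polynomial. By the Schur complement formula,
\[
\Pf(\J^{-1}+m\Gamma)\,\Pf\mathcal G(m)=\Pf\begin{pmatrix}\J^{-1}+m\Gamma&m^{3/2}f\\-m^{3/2}f^{\mathsf T}&p(m)\end{pmatrix}.
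\]
The right side is even in $m^{3/2}$, so it is a polynomial in $m$. Thus the approximating functions are entire.

Since $\Pi_n\Gamma\Pi_n\to\Gamma$ in $\mathfrak S_4$, these functions converge near $m=0$. They are also uniformly bounded on every circle that avoids the zeros of $\det_4(1+m\Gamma\J)$. The maximum principle and Vitali's theorem now give (2).

For (3), replace $\Gamma$ by $\1_{E_k}\Gamma\1_{E_k}$, which also converges in $\mathfrak S_4$. The corresponding $t_3$, $\mathcal Q$, $p$ and $f_j$ converge by dominated convergence, and the same argument applies.
\end{proof}

\section{Masses below \texorpdfstring{$L^2$}{L2} -- proof of Theorem \ref{th:sharp}}\label{sec:sharp}

The example consists of two cold wedges and two hot wedges that meet at a point. The coupling is so strong there that the model remembers which pair is joined at the tip.

Let $\alpha\in C^\infty(\overline\D)$ and $f(z)=\langle\mu_a\psi_z\rangle_\alpha/\langle\sigma_a\rangle_\alpha$. Then $f^2$ is the ratio of the two correlations in Theorem \ref{th:sharp}. We use two facts from \cite[Section 6]{PVW}. First, $H_{\alpha,a}=\operatorname{Im}\int f^2dz$ is single-valued and, with a suitable additive constant,
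\begin{equation}\label{eq:H}
\Delta H+4\alpha|\nabla H|=0\ \text{ in }\D\setminus\{a\},\qquad H|_{\partial\D}=0,\qquad H=-\log|z-a|+O(1)\ \text{ near }a .
\end{equation}
Second, if $\alpha$ vanishes near the segment $[-1,a]$, the formula defining the spin correlation gives
\begin{equation}\label{eq:spin}
\Big|\log\frac{\langle\sigma_a\rangle_\alpha}{\langle\sigma_a\rangle_0}\Big|\le\frac14\int_{[-1,a]}\big|\nabla(H_{\alpha,a'}-H_{0,a'})(a')\big|\,|da'| .
\end{equation}
The equation in \eqref{eq:H} satisfies the comparison principle. Indeed, if $u$ is a subsolution and $v$ a supersolution, then $\Delta(u-v)+4|\alpha||\nabla(u-v)|\ge0$. In particular, $H\ge0$.

\subsection{The masses}
Write $z=x+iy$ and $\mathsf a(s)=s^{-1}\log^2(e/s)$. Take smooth functions $\upsilon$ and $\upsilon_0$ with values in $[0,1]$, as follows. The function $\upsilon(x)$ vanishes for $x\le-\frac12$ and equals $1$ for $x\ge-\frac14$. The function $\upsilon_0(z)$ equals $1$ for $|z|\le1$ and vanishes for $|z|\ge2$. For a large constant $A_0$ and $r<\frac1{20}$, put
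\[
\alpha_*(z)=A_0\,\upsilon(x)\,\frac{x^2-y^2}{|z|^2}\,\mathsf a(|z|),\qquad\alpha_r^\pm(z)=\big(1-\upsilon_0(z/r)\big)\alpha_*(z)\pm A_0\,\upsilon_0(z/r)\,\mathsf a(r).
\]
Since $|\alpha_r^\pm|\le CA_0\,\mathsf a(|z|)$, both families converge to $\alpha_*$ in $L^p$ for every $p<2$. Write $H^\pm$ for the corresponding solutions of \eqref{eq:H}. All constants below are independent of $r$, $A_0$ and $a$.

\subsection{A priori bounds}
Let $\operatorname{Re}a\le-\frac7{10}$, and let $K$ be the maximum of $H^\pm$ on the chord $x=-\frac35$. By the maximum principle, $H^\pm\le K$ to the right of this chord. The mass vanishes in the cap $\Omega'=\D\cap\{x<-\frac12\}$. So there $H^\pm$ is at most the Green function of $\Omega'$ with pole at $a$, plus $K$ times the harmonic measure of the straight side. On the chord this gives $K\le C+(1-c)K$. Hence $K\le K_0$ for an absolute constant $K_0$.

It follows that $H^\pm-H_{0,a}$ is harmonic and bounded in $\Omega'$, and it vanishes on the circular side. So its gradient is bounded on $\{x\le-\frac7{10}\}$. By \eqref{eq:spin},
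\begin{equation}\label{eq:spinlower}
\langle\sigma_a\rangle_{\alpha_r^\pm}\ge c>0\qquad\text{for }a\in B(-\tfrac34,\tfrac1{20}).
\end{equation}

From now on let $a$ lie in this ball. In $\D\cap\{x<-(|y|\vee\frac18)\}$ the mass is nonnegative, so $H^\pm$ is superharmonic and dominates the Green function of this set. Thus $H^\pm\ge c_1>0$ on the segment $\{x=-\frac14,\ |y|\le\frac1{10}\}$.

\subsection{Barriers}
Put $\beta(s)=\frac15\sqrt{s^2+r^2}$ and $\kappa=1/(\beta^2\mathsf a(\beta))$. On $[-1,1]$ we have $\kappa\ge c$ and $|\kappa'|\le C\beta^{-2}$. Also $\int_{-1}^1\kappa\le1/\nu_0$ for an absolute $\nu_0\in(0,1]$.

Let $0<\nu\le1$, and let $u(x,y)=u_0(x)\pm(y/\beta(x))^2$ with $u_0'=\pm\nu\kappa$, for any choice of signs. On $\{|y|\le\beta(x)\}$ we have $|\Delta u|\le C\beta^{-2}$ and $\nu\kappa\le|u_x|+|u_y|$. Hence
\begin{equation}\label{eq:barrier}
|\Delta u|\le C\nu^{-1}\mathsf a(\beta(x))\,|\nabla u| .
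\end{equation}
Consider the regions
\[
R^+=\{-\tfrac14\le x\le\tfrac12,\ |y|\le\beta(x)\},\qquad R^-=\{z\in\overline\D:|x|\le\beta(y)\}.
\]
Outside $B(0,r)$, they lie in the cones $|y|\le|x|/2$ and $|x|\le|y|/2$ respectively. So $\alpha_r^+\ge cA_0\,\mathsf a(\beta(x))$ on $R^+$, and $\alpha_r^-\le-cA_0\,\mathsf a(\beta(y))$ on $R^-$.

By \eqref{eq:barrier}, for large $A_0$ the function
\[
c_1\Big(\nu_0\int_x^{1/2}\kappa-\frac{y^2}{\beta(x)^2}\Big)
\]
is a subsolution for the mass $\alpha_r^+$ in $R^+$. It is at most $c_1$ on the left side of $R^+$ and at most $0$ on the other sides. Comparison gives $H^+(\frac14)\ge c_2$ for an absolute $c_2>0$.

Similarly, for $A_0\ge C/\nu$ the function
\[
K_0\Big(\nu\int_{-1}^y\kappa+\frac{x^2}{\beta(y)^2}\Big)
\]
is a supersolution for the mass $\alpha_r^-$ in $R^-$. It is at least $K_0$ on the lateral sides and nonnegative on $\partial\D$. So $H^-\le K_0\nu/\nu_0$ on the imaginary axis, and hence in the right half of $\D$. Choosing first $\nu$ and then $A_0$, we obtain
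\begin{equation}\label{eq:gap}
H^+(\tfrac14)\ge c_2,\qquad H^-(\tfrac14)\le c_2/2\qquad\text{for all }r<\tfrac1{20}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Suppose that both correlations had common limits along the two families. By \eqref{eq:spinlower}, we could then find $a\in B(-\frac34,\frac1{20})$ and a sequence $r\to0$ along which $\nabla H^+-\nabla H^-\to0$ almost everywhere.

On $\{x\ge-\frac35\}$ the functions $H^\pm$ are uniformly bounded, and away from the origin their masses are locally uniformly bounded. By elliptic estimates, they are precompact in $C^1$ on compact subsets of $\overline\D\cap\{x>0\}$. Any subsequential limit of $H^+-H^-$ is then constant on this set. It vanishes on $\partial\D$, so it is zero. This contradicts \eqref{eq:gap}.
\end{proof}

\end{document}
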